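# A uniform approximation of Gaussian random fields conditioned on a large exponential integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a centered Gaussian random field on a finite measure space $(T,\nu)$, and let $\mathcal I=\int_Te^{f}d\nu$. Liu and Xu approximated the law of $f$ given $\mathcal I>b$ in total variation for stationary, twice differentiable fields, and raised the question of nondifferentiable ones. We give such an approximation for every field of bounded variance. The error is at most $\kappa/\sqrt{\log(b/E\mathcal I)}$, where $\kappa$ depends only on the variance bound. Under the conditions of Liu and Xu it is $O(1/\log b)$. The approximating measure resamples a single sum $f(t_1)+\dots+f(t_n)$, whose sites have an explicit law, and its normalizing constant approximates $P(\mathcal I>b)$ with the same relative error. For a fixed field the number of sites is of order $\log b$. We show that this order cannot be lowered in general.

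## 1. Introduction

Let $\{f(t):t\in T\}$ be a centered Gaussian random field and let $\nu$ be a finite measure on $T$. Put
$$
\mathcal I=\int_Te^{f(t)}\nu(dt),\qquad v(b)=P(\mathcal I>b),\qquad P_b^*=P(\,\cdot\mid\mathcal I>b).
$$
A mean function can be absorbed into $\nu$. We construct a measure $Q_b$, specified through $\nu$ and the covariance of $f$, that is close to $P_b^*$ in total variation. The error bound is nonasymptotic and uniform over all fields with a given bound on the variance.

### 1.1. The literature

For smooth stationary fields, the asymptotics of $v(b)$ are due to Liu [12] and Liu and Xu [13]. The closest work to ours is Liu and Xu [14]. Their Theorem 3 approximates $P_b^*$ in total variation, without a rate, by changing the law of $(f,\partial f,\partial^2f)$ at one random site. Their conditions C1–C6 require a stationary, twice differentiable field on a compact Euclidean domain with piecewise smooth boundary. The covariance must be nonincreasing along rays and have a fourth order expansion. The mean must be constant or have a single regular interior maximum. Section 1.2 of [14] leaves the nondifferentiable case open.

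Outside the smooth setting, exact formulas exist for Brownian motion [21], and tail asymptotics are known for a fixed finite sum of lognormal variables [1]. For Hölder continuous fields, [15] gives asymptotically efficient importance sampling estimators of $v(b)$. Recent results on the logarithmic scale concern Volterra processes in small time [8] and lower tails [9]. General Gaussian rare events have been studied around a unique nondegenerate dominating point, with errors that depend on the dimension; see [20] and its references.

Several ideas used below come from elsewhere.

- Shifts of the form $\sum_i\operatorname{Cov}(f(\cdot),f(t_i))$ describe the Palm distributions of log-Gaussian Cox processes [5]. They are also used in [9].
- Resampling a Gaussian vector along one line is the line sampling of structural reliability [10].
- Stopping a change of measure at a first passage time goes back to Siegmund [18].
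- Approximating a barycenter in Hilbert space by a sample mean is Maurey's argument [17].
- Decompositions into mixtures of nearly Gaussian pieces appear in Eldan [7].

### 1.2. Contributions

Theorem 1 replaces all of C1–C6 by a bound on the variance. The field need not be stationary, continuous or even bounded, and no metric or entropy condition is placed on $T$. The theorem also gives a rate that is uniform in the covariance and in $\nu$, so both may vary with $b$.

Theorem 3 shows that a simpler measure, with a deterministic number of sites, works at most levels. Theorem 5 shows that the use of many sites is unavoidable in this generality. Proposition 6 gives an exact representation of $P_b^*$.

We do not claim that the exponent $1/2$ in the uniform rate is optimal. The law of the sites is explicit, but we do not give a polynomial time algorithm for sampling it under a general covariance.

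Section 2 describes two applications and Section 3 states the results. Sections 4–6 contain the proofs, and the Appendix collects the supporting lemmas.

## 2. Applications

We return to the two models discussed in [14].

### 2.1. Spatial point process

Let $\Pi$ be a Cox process with intensity $e^{f}\nu$. Common spatial models, such as the exponential covariance, have nondifferentiable paths. We check in Section 4.5 that, for every fixed field of bounded variance,
$$
P\big(\{\Pi(T)>b\}\,\triangle\,\{\mathcal I>b\}\big)=o(v(b)).\tag{2.1}
$$
By Theorem 1, the point pattern given $\Pi(T)>b$ is therefore approximated in total variation by the Cox process whose log-intensity has law $Q_b$.

### 2.2. Financial application

For finite $T$, the variable $\mathcal I=\sum_iw_ie^{f(i)}$ is the value of a portfolio of lognormal assets. Theorem 1 describes the joint law of the assets given $\mathcal I>b$. Its error bound involves only $b/E\mathcal I$ and the largest volatility. It thus applies to any number of assets and any correlation matrix, without passing to a continuum limit.

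## 3. Main results

### 3.1. Problem setting and notation

Let $f$ be jointly measurable, with covariance $C(s,t)$. Our only assumption is

**(C)** $\;C(t,t)\le\sigma^2$ for all $t\in T$.

We exclude the trivial case in which $C(t,t)=0$ for $\nu$-almost every $t$. Then $v(b)>0$ for all $b$.

By joint measurability, the variables $f(t)$ span a separable subspace of $L^2$. We may therefore take $P$ to be the standard Gaussian measure on $\mathbb R^{\mathbb N}$ and write
$$
f(t)=\langle k_t,\omega\rangle,\qquad k_t\in\mathcal H=\ell^2,\qquad\langle k_s,k_t\rangle=C(s,t).
$$
We work on the set of $\omega$ for which this series converges for $\nu$-almost every $t$ and $\mathcal I(\omega)<\infty$. That set is convex, has probability one, and is invariant under translations by $\mathcal H$. Translating $\omega$ by $h\in\mathcal H$ adds the function $h(t)=\langle k_t,h\rangle$ to $f$. The measures we construct are absolutely continuous with respect to $P$, so they live on continuous paths whenever $P$ does.

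We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\|\cdot\|_{TV}$ for the total mass of the variation of a signed measure. The letters $\kappa$ and $c$ denote positive constants that depend only on $\sigma$ and may change from line to line. Define
$$
u=\log\frac b{E\mathcal I},\qquad z(x)=\Phi^{-1}\big(P(\mathcal I\le e^xE\mathcal I)\big),\qquad
\delta_b=\sigma^2-\Big(\frac{u/2}{z(u)-z(u/2)}\Big)^2 .
$$
We will see that $0\le\delta_b\le\sigma^2$. Finally, set
$$
J(h)=E\,\mathcal I(\omega+h)=\int_Te^{h(t)+C(t,t)/2}\,\nu(dt).
$$

### 3.2. Approximation of the conditional distribution

To a finite sequence of sites $\mathbf t=(t_1,\dots,t_n)$ we attach
$$
h=\sum_{i=1}^nk_{t_i},\qquad H=\|h\|=\Big(\sum_{i,j}C(t_i,t_j)\Big)^{1/2},\qquad\hat h=h/H .
$$
Thus $h(t)=\sum_iC(t,t_i)$. On the set $\bigcup_nT^n$ of all finite sequences, define
$$
W(d\mathbf t)=b^{-n}e^{H^2/2}\,\nu(dt_1)\cdots\nu(dt_n).
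$$
Suppose that $u>0$. Let $\mathcal S$ be the set of sequences that end when $J$ first exceeds $b$:
$$
\mathcal S=\big\{\mathbf t:\ J(k_{t_1}+\dots+k_{t_j})\le b\text{ for }j<n,\ \ J(h)>b\big\}.
$$
If $\mathbf t\in\mathcal S$, then $\nu(h>0)>0$. By convexity there is a unique $r=r(\mathbf t)>0$ such that
$$
\int_T\exp\Big\{r\hat h(t)+\tfrac12\big[C(t,t)-\hat h(t)^2\big]\Big\}\nu(dt)=b.\tag{3.1}
$$
The law $\pi_b$ of the sites is given by
$$
a(\mathbf t)=\frac{\varphi(r-H)}H,\qquad V(b)=\int_{\mathcal S}a\,dW,\qquad\pi_b=\frac{\mathbb 1_{\mathcal S}\,a\,W}{V(b)}.\tag{3.2}
$$
A sample from $Q_b$ is produced in three steps.

1. Draw $\mathbf t$ from $\pi_b$.
2. Draw an independent copy $f'$ of $f$, and set $y=f'-H^{-1}\big(\sum_if'(t_i)\big)\hat h$.
3. Let $s(y)=\sup\big(\{0\}\cup\{s\ge0:\mathcal I(y+s\hat h)\le b\}\big)$. Draw $\zeta$ from the standard normal law conditioned to exceed $s(y)$, and return $y+\zeta\hat h$.

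Let $Q_{\mathbf t}$ be the law produced by steps 2 and 3, so that $Q_b=\int Q_{\mathbf t}\,\pi_b(d\mathbf t)$. Under $Q_{\mathbf t}$, the part of the field that is independent of $\sum_if(t_i)$ keeps its original law. Only this sum is resampled.

**Theorem 1.** *For each $\sigma>0$ there is a constant $\kappa$ with the following property. For every $(f,\nu)$ satisfying (C) and every $b$ with $u\ge\kappa$, we have $0<V(b)<\infty$ and*
$$
\sup_A|Q_b(A)-P_b^*(A)|+\Big|\frac{V(b)}{v(b)}-1\Big|\le\frac{\kappa}{\sqrt{\log(b/E\mathcal I)}}.\tag{3.3}
$$
*More precisely, the left side is at most $\kappa\varepsilon_b$, where $\varepsilon_b=\sqrt{\delta_b/u}+1/u$.*

*The idea behind $Q_b$.* Given $f$, sample sites independently from $e^f\nu/\mathcal I$. Then $h/n$ is a sample mean whose expectation is the gradient of $\log\mathcal I$. If we now condition on the sites, this gradient is nearly known, so the rare event looks like a half-space orthogonal to $h$. The stopping rule places $h$ near the boundary of that half-space.

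### 3.3. Some implications and complements

In this subsection $(f,\nu)$ is fixed and $b\to\infty$. We take $\sigma^2$ to be the essential supremum of $C(t,t)$, discarding a null set of sites if necessary.

**Corollary 2.**

(a) *The left side of (3.3) is $o((\log b)^{-1/2})$. Under $\pi_b$, $\sigma^2n/\log b\to1$ in probability, and the output of steps 1–3 has the form*
$$
f'+\sum_{i=1}^nC(\cdot,t_i)+O_P(1)\,\hat h .
$$

(b) *Let $T\subset\mathbb R^d$ and $C(t_*,t_*)=\sigma^2$. Suppose that, for some $\alpha,\beta>0$, $E|f(t)-f(t_*)|^2=O(|t-t_*|^\alpha)$ and $\nu(|t-t_*|\le x)\ge x^\beta$ for small $x$. Then the left side of (3.3) is $O(\sqrt{\log\log b}/\log b)$.*

(c) *Under conditions C1–C6 of [14], it is $O(1/\log b)$.*

The stopping rule can often be dropped. Let $m_n=E\mathcal I^n$ and $b_n=m_{n+1}/m_n$. The sequence $b_n$ increases to infinity. Define $n=n(b)$ by $b_{n-1}<b\le b_n$, and put
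$$
\tilde\pi_n(d\mathbf t)=\frac1{m_n}\exp\Big\{\tfrac12\sum_{i,j\le n}C(t_i,t_j)\Big\}\nu(dt_1)\cdots\nu(dt_n),\qquad\tilde Q_b=\int Q_{\mathbf t}\,\tilde\pi_n(d\mathbf t).
$$
Here we set $Q_{\mathbf t}=P$ if $\nu(h>0)=0$.

**Theorem 3.** *Along any sequence of levels $b\to\infty$ for which $b_n/b_{n-1}\to e^{\sigma^2}$,*
$$
\sup_A|\tilde Q_b(A)-P_b^*(A)|\to0 .
$$
*For every field, this condition holds as $\log b\to\infty$ outside a set of asymptotic density zero.*

**Example 4.** Take Lebesgue measure on $[0,1]$ and the nondifferentiable process with $C(s,t)=\sigma^2(1-|s-t|)$. If $x_1,\dots,x_{n-1}$ are the gaps between the ordered sites, then
$$
H^2/2=\sigma^2n^2/2-\sigma^2\sum_ii(n-i)x_i .
$$
To sample $\tilde\pi_n$, take a uniform leftmost site and independent exponential gaps with rates $\sigma^2i(n-i)$, and condition on all sites lying in $[0,1]$. The expected sum of the gaps is $O(n^{-1}\log n)$, so the conditioning event has probability tending to one. It follows that
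$$
m_n\sim e^{\sigma^2n^2/2}\,\sigma^{2-2n}\,n/(n-1)!.
$$
Hence $b_n/b_{n-1}\to e^{\sigma^2}$, and Theorem 3 applies with no exceptional levels.

Next we ask whether fewer sites could suffice. Call a family of laws $(R_b)$ a *$K(b)$-site model* if $R_b$ is the law of
$$
f'+\sum_{i\le K(b)}\gamma_iC(\cdot,t_i)+\phi .
$$
Here the random sites are independent of the copy $f'$ of $f$. The coefficients $\gamma_i$ and the element $\phi\in\mathcal H$ may depend on everything, subject only to $\|\phi\|=O_P(1)$. This class contains every scheme that resamples $f$ at $K(b)$ random sites and completes the path from the original conditional law. By Corollary 2(a), every $P_b^*$ is approximated by a model with $(1+o(1))\sigma^{-2}\log b$ sites.

**Theorem 5.** *For every function $K(b)=o(\log b)$ there are a countable set $T$, a finite measure $\nu$ and a field with variance at most one such that every $K(b)$-site model satisfies*
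$$
\limsup_{b\to\infty}\ \sup_A|R_b(A)-P_b^*(A)|=1 .
$$

### 3.4. Exact simulation of the conditional field

**Proposition 6.** *In the setting of Theorem 1, $W(\mathcal S)<\infty$. Draw $\mathbf t$ from $\mathbb 1_{\mathcal S}W/W(\mathcal S)$ and an independent copy $f'$ of $f$. Accept $X=f'+h$ with probability*
$$
\big(b/\mathcal I(X)\big)^n\,\mathbb 1\{\mathcal I(X)>b\}.
$$
*An accepted sample has law $P_b^*$. The expected number of rounds is at most $\kappa z(u)^2/u$, which is $O(\log b)$ for a fixed field.*

## 4. Proof of Theorem 1

Multiplying $\nu$ and $b$ by the same constant changes none of the measures above. We therefore assume $E\mathcal I=1$, so that $u=\log b$. We abbreviate
$$
v=v(b),\qquad z=z(u),\qquad n_b=z^2/u .
$$
Part 1 writes $vP_b^*$ exactly as a mixture of measures $\mu_{\mathbf t}$. Part 2 shows that the gradient of $\log\mathcal I$ is close to $h/n$ under this mixture. Part 3 deduces that $\mu_{\mathbf t}$ is close to $a(\mathbf t)Q_{\mathbf t}$ on average.

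### 4.1. Preliminary calculations

The function $F=\log\mathcal I$ is convex. Its gradient along $\mathcal H$ is
$$
g(\omega)=\int_Tk_t\,\rho_\omega(dt),\qquad\text{where }\rho_\omega=e^f\nu/\mathcal I .
$$
In particular $\|g\|\le\sigma$. By Lemma 8(b), $z(\cdot)$ is concave and $z(0)\ge0$. Put $\lambda=2(z-z(u/2))/u$. Then $0<\lambda\le z/u$ and
$$
z(x)\ge zx/u\quad(0\le x\le u),\qquad z(x)\le z+\lambda(x-u)\quad(x\ge u).\tag{4.1}
$$
Lemma 8(c), applied to $(F-u)_+$, gives
$$
E[\|g\|;F>u]\ge\int_u^\infty\varphi(z(x))\,dx\ge v/\lambda .
$$
Since $\delta_b=\sigma^2-\lambda^{-2}$, we obtain, for every $u>0$,
$$
z\ge u/\sigma,\qquad0\le E\big[\sigma^2-\|g\|^2\,\big|\,F>u\big]\le\delta_b\le\sigma^2-u^2/z^2.\tag{4.2}
$$

From now on $u$ exceeds a large constant depending on $\sigma$. Then $\varphi(z)\le2zv$. For $x\ge0$ we have
$$
P(u-x<F\le u)\le\frac{zx}u\,\varphi(z)e^{z^2x/u}\le2v\,n_bx\,e^{n_bx}.\tag{4.3}
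$$
Indeed, for $x\le u$ the probability is at most $\Phi(z)-\Phi(z-zx/u)$ by (4.1), and for $x>u$ the middle expression exceeds one. Integrating against $Ke^{-Kx}dx$ gives
$$
E\big[e^{K(F-u)};F\le u\big]\le\frac{2v\,n_bK}{(K-n_b)^2},\qquad K>n_b.\tag{4.4}
$$

Let $\mathbf t\in\mathcal S$. Since $b<J(h)\le e^{\sigma H}$,
$$
n\sigma\ge H>u/\sigma.\tag{4.5}
$$
Moreover,
$$
c\le q_0:=P\big(F(\omega+h)\le u\big)\le1-c.\tag{4.6}
$$
The upper bound follows from $J(h)>b$ and Lemma 9, applied with the measure $e^h\nu$. For the lower bound, use $J(h-k_{t_n})\le b$. Lemma 9, the Cameron–Martin formula and the Cauchy–Schwarz inequality then give
$$
\tfrac12\le P\big(F(\omega+h-k_{t_n})\le u\big)\le e^{\sigma^2/2}q_0^{1/2}.
$$

### 4.2. Part 1

Enlarge the probability space by sites $\tau_1,\tau_2,\dots$ that are i.i.d. with law $\rho_\omega$ given $\omega$. Denote the joint law by $\mathbf P$, and put
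$$
h_n=\sum_{i\le n}k_{\tau_i},\qquad N=\inf\{n:J(h_n)>b\}.
$$
The law of $(\omega,\tau_1,\dots,\tau_n)$ has density $e^{\langle h,\omega\rangle-nF(\omega)}$ with respect to $P\otimes\nu^{\otimes n}$. By the Cameron–Martin formula, for measurable $\Xi\ge0$,
$$
\mathbf E\,\Xi(\omega,\tau_1,\dots,\tau_n)=\int_{T^n}E\big[\Xi(\omega+h,\mathbf t)\,e^{-n(F(\omega+h)-u)}\big]\,W(d\mathbf t).\tag{4.7}
$$

We first show that $N<\infty$ almost surely on $\{F>u\}$. Let $U_K\subset T^K$ be the set of sequences that have not stopped by time $K$. On $U_K$ we have $J(h)\le b$, so $P(F(\omega+h)\le u)\ge1/2$ by Lemma 9. Two applications of (4.7) give
$$
\mathbf P(F>u,\,N>K)\le W(U_K)\le2E\big[e^{K(F-u)};F\le u\big].
$$
By (4.4), this tends to zero as $K\to\infty$.

For any sequence $\mathbf t$, define
$$
\chi(\omega)=e^{-n(F(\omega+h)-u)_+},\qquad\mu_{\mathbf t}(A)=E\big[\chi;\ F(\omega+h)>u,\ \omega+h\in A\big].
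$$
Let $p=p(\mathbf t)$ be the total mass of $\mu_{\mathbf t}$. Summing (4.7) over the events $\{N=n\}$ yields
$$
vP_b^*=\int_{\mathcal S}\mu_{\mathbf t}\,W(d\mathbf t),\qquad v=\int_{\mathcal S}p\,dW.\tag{4.8}
$$

We now bound $W$. By (4.6), (4.7) and (4.4), for $K>n_b$,
$$
W(\mathcal S\cap\{n>K\})\le\kappa\,\mathbf E\big[e^{N(F-u)};F\le u,\ K<N<\infty\big]\le\frac{\kappa v\,n_bK}{(K-n_b)^2}.\tag{4.9}
$$
For $\mathbf t\in\mathcal S$, (4.6) shows that $\chi=1$ with probability at least $c$, and that $1-E\chi\ge c-p$. Lemma 8(c) gives
$$
c\,(1-E\chi)\le E|\chi-E\chi|\le\kappa E\|\nabla\chi\|=\kappa\int n\|g\|\,d\mu_{\mathbf t}.
$$
Therefore
$$
1\le\kappa\Big(p+\int n\|g\|\,d\mu_{\mathbf t}\Big).\tag{4.10}
$$
In particular $p\ge c/n$, so (4.8) gives $W(\mathcal S\cap\{n\le2n_b\})\le\kappa n_bv$. Put $\mathcal S'=\mathcal S\cap\{n\le z^2\}$. Using (4.9) with $K=2n_b$ and with $K=z^2=un_b$, we obtain
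$$
W(\mathcal S)\le\kappa n_bv,\qquad W(\mathcal S\setminus\mathcal S')\le\kappa v/u.\tag{4.11}
$$

### 4.3. Part 2

For a sequence with $h\ne0$, define
$$
\theta=\frac{\|h-ng\|}{H},\qquad\Delta=\Delta(\mathbf t)=\int\theta\,d\mu_{\mathbf t}.
$$
The goal of this part is the bound
$$
\int_{\mathcal S'}\Delta\,dW\le\kappa\varepsilon_bv.\tag{4.12}
$$
Let $M_n=h_n-ng(\omega)$. By (4.7), the left side equals $\mathbf E[\theta;F>u,N\le z^2]$, where now $\theta=\|M_N\|/\|h_N\|$.

Consider first the event $B=\{F(\omega-h_N)>u/2\}$. By (4.7), (4.11) and (4.1),
$$
\mathbf P(B,\,F>u)\le W(\mathcal S)\,P(F>u/2)\le\kappa n_bv\,e^{-z^2/8}.
$$
On $\{N\le z^2\}$ we have $\theta\le\kappa z^2$, by (4.5). Thus $B$ contributes at most $\kappa z^4e^{-z^2/8}v\le\kappa v/u$.

On $B^c\cap\{F>u\}$, convexity gives
$$
\langle g,h_N\rangle\ge F(\omega)-F(\omega-h_N)\ge u/2 .
$$
In particular $g\ne0$. Put $n_0=u/\|g\|^2\ge1$, which depends on $\omega$ only. The last display and the triangle inequality give
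$$
n_0\|g\|\le2\|h_N\|,\qquad(N\vee n_0)\|g\|\le(2+\theta)\|h_N\|.
$$
Let $R=\sup_nn_0^{1/4}(n\vee n_0)^{-3/4}\|M_n\|$. Since $n_0^{1/2}\|g\|=u^{1/2}$,
$$
\theta\le Rn_0^{-1/4}\Big(\frac{N\vee n_0}{\|h_N\|}\Big)^{3/4}\|h_N\|^{-1/4}\le2^{1/4}Ru^{-1/2}(2+\theta)^{3/4}.
$$
Separating the cases $\theta\le1$ and $\theta>1$, we get
$$
\theta\le\kappa\big(Ru^{-1/2}+R^4u^{-2}\big).
$$
Given $\omega$, the sequence $M_n$ is a centered random walk. Its steps have norm at most $2\sigma$ and second moment at most $\sigma^2-\|g\|^2$. Lemma 10 gives
$$
\mathbf E[R^2\mid\omega]\le\kappa(\sigma^2-\|g\|^2),\qquad\mathbf E[R^4\mid\omega]\le\kappa .
$$
By (4.2) and the Cauchy–Schwarz inequality, $B^c$ contributes at most $\kappa(\sqrt{\delta_b/u}+u^{-2})v$. This proves (4.12).

For $\mathbf t\in\mathcal S$ we have $H\ge1$ and $n\|g\|\le H(1+\theta)$. So (4.10) also gives
$$
H^{-1}\le\kappa(p+\Delta).\tag{4.13}
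$$

### 4.4. Part 3

Fix $\mathbf t$ and write $\omega=y+\xi\hat h$. Here $\xi=\langle\hat h,\omega\rangle$ is standard normal and independent of $y$. Put
$$
\xi_+=s(y)-H,\qquad\psi(x)=\int_x^\infty e^{-H(\xi-x)}\varphi(\xi)\,d\xi .
$$
Let $\mu_{\mathbf t}'$ be the image under $\omega\mapsto\omega+h$ of the measure
$$
e^{-H(\xi-\xi_+)}\mathbb 1\{\xi>\xi_+\}\,P(d\omega).
$$
Since $e^{-H\xi}\varphi(\xi)$ is proportional to $\varphi(\xi+H)$, we have $d\mu_{\mathbf t}'=\psi(\xi_+)\,dQ_{\mathbf t}$.

**Lemma 7.** *For any sequence $\mathbf t$ with $H\ge1$ and $\nu(h>0)>0$,*
$$
\|\mu_{\mathbf t}-\mu_{\mathbf t}'\|_{TV}\le2\Delta+2v+\kappa e^{-H^2/10}.
$$

*Proof.* By convexity, $F(y)\le\max\{F(y+\xi\hat h),F(y-\xi\hat h)\}$. Hence
$$
P(F(y)>u)\le2v,\qquad P(F(y)\ge u)\le2e^{-u},\tag{4.14}
$$
where the second bound uses Markov's inequality. Before translation by $h$, both measures have densities between $0$ and $1$. So the lines with $F(y)>u$ contribute at most $2v$.

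Fix $y$ with $F(y)\le u$. The set $\{\xi:F(\omega+h)\le u\}$ is then a closed interval that contains $-H$ and has right endpoint $\xi_+$. The region $\xi<\xi_+$ therefore contributes at most $\Phi(-H)$.

On $(\xi_+,\infty)$, the function $\chi$ decreases from $\chi(\xi_+)=1$ and satisfies $\chi'=-n\langle g,\hat h\rangle\chi$. Thus $|\chi'+H\chi|\le H\theta\chi$, with $g$ and $\theta$ evaluated at $\omega+h$. Variation of constants and Fubini's theorem give
$$
\int_{\xi_+}^\infty\big|\chi(\xi)-e^{-H(\xi-\xi_+)}\big|\varphi(\xi)\,d\xi\le\int_{\xi_+}^\infty|\chi'+H\chi|(x)\,\psi(x)\,dx .
$$
Note that $\psi(x)=\varphi(x)\int_0^\infty e^{-(H+x)w-w^2/2}dw$. For $x\ge-H/2$ this is at most $2\varphi(x)/H$. After averaging over $y$, that range contributes at most $2\Delta$. For $-H\le x<-H/2$ we have $\psi(x)\le2\varphi(H/2)$, and the integral of $|\chi'|+H\chi$ over this range is at most $1+H^2$. The lemma follows. ∎

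It remains to replace $\psi(\xi_+)$ by $a(\mathbf t)$. Since $|\varphi'|\le1$,
$$
|\psi(x)-\varphi(x)/H|\le H^{-2}\qquad\text{for all }x.\tag{4.15}
$$
Let $\mathbf t\in\mathcal S$, $\xi_0=r-H$ and $\eta=H\Delta+p+v+H^{-1}$. We claim that
$$
E|\varphi(\xi_+)-\varphi(\xi_0)|\le\kappa\eta.\tag{4.16}
$$

*Concentration of $\xi_+$.* Let $q(y)=\int\chi\,\varphi(\xi)\,d\xi$. The component of $ng$ orthogonal to $h$ has norm at most $H\theta$. Hence $E\|\nabla q\|\le H\Delta$, and Lemma 8(c) gives $E|q-Eq|\le\kappa H\Delta$. Also $Eq=q_0+p$. The description of the lines in the proof of Lemma 7 shows that
$$
E|q-\Phi(\xi_+)|\le p+\Phi(-H)+2v .
$$
Together these give
$$
E|\Phi(\xi_+)-q_0|\le\kappa\eta.\tag{4.17}
$$

*Location of $\xi_+$.* The Gaussian field $y$ has variance $C(t,t)-\hat h(t)^2\le\sigma^2$. Equation (3.1) says that $E\,\mathcal I(y+r\hat h)=b$. By Lemma 9, each of the events
$$
\{\mathcal I(y+r\hat h)\le b\},\qquad\{\mathcal I(y+r\hat h)\ge b\}
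$$
has probability at least $c$. On the first, $\xi_+\ge\xi_0$. On the second, convexity gives $\xi_+\le\xi_0$ provided that $F(y)<u$. By (4.14), both $P(\xi_+\ge\xi_0)$ and $P(\xi_+\le\xi_0)$ are thus at least $c/2$. On one of these last two events, $|\Phi(\xi_+)-q_0|\ge|\Phi(\xi_0)-q_0|$. So (4.17) yields
$$
|\Phi(\xi_0)-q_0|\le\kappa\eta .
$$
The function $\mathcal U=\varphi\circ\Phi^{-1}$ is bounded on $[0,1]$ and smooth inside. By (4.6), $|\mathcal U(x)-\mathcal U(q_0)|\le\kappa|x-q_0|$ for all $x\in[0,1]$. Taking $x=\Phi(\xi_+)$ and $x=\Phi(\xi_0)$ proves (4.16).

*Conclusion.* Lemma 7, (4.15) and (4.16) give, for $\mathbf t\in\mathcal S$,
$$
\|\mu_{\mathbf t}-\mu_{\mathbf t}'\|_{TV}+\|\mu_{\mathbf t}'-aQ_{\mathbf t}\|_{TV}\le\kappa\Big(\Delta+v+\frac pH+\frac1{H^2}\Big)\le\kappa\Big(\Delta+v+\frac pu\Big).
$$
The second inequality uses (4.5) and (4.13). We integrate this over $\mathcal S'$, using (4.8), (4.12) and the bound $W(\mathcal S)\le\kappa z^2e^{-z^2/2}\le\kappa/u$. On $\mathcal S\setminus\mathcal S'$, each of the three measures has mass at most one, and we use (4.11). The result is
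$$
\int_{\mathcal S}\big(\|\mu_{\mathbf t}-\mu_{\mathbf t}'\|_{TV}+\|\mu_{\mathbf t}'-aQ_{\mathbf t}\|_{TV}\big)\,dW\le\kappa\varepsilon_bv.\tag{4.18}
$$
Comparing total masses and using (4.8) gives $|V(b)-v|\le\kappa\varepsilon_bv$. In particular $0<V(b)<\infty$. The same two equations give
$$
\|vP_b^*-V(b)Q_b\|_{TV}\le\kappa\varepsilon_bv .
$$
Hence $\|P_b^*-Q_b\|_{TV}\le\kappa\varepsilon_b$. Since $\delta_b\le\sigma^2$, Theorem 1 follows. ∎

### 4.5. Proofs of Corollary 2, Proposition 6 and (2.1)

*Corollary 2.* For $\nu(D)>0$, let $k_D$ be the $\nu$-average of $k_t$ over $D$. Jensen's inequality gives
$$
F\ge\log\nu(D)+\langle k_D,\omega\rangle,\qquad\text{and hence}\qquad z\le\frac{u-\log\nu(D)}{\|k_D\|}.\tag{4.19}
$$
Since $\mathcal H$ is separable, $D$ can be chosen with $\|k_D\|$ arbitrarily close to $\sigma$. By (4.2),
$$
z\sim u/\sigma,\qquad\delta_b\to0,\qquad n_b\sim u/\sigma^2 .
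$$
For fixed $\epsilon>0$, (4.9) and $a\le\sigma/u$ give $\pi_b(n>(1+\epsilon)n_b)=O(1/u)$. With (4.5), this proves the statement about $n$.

The output of steps 1–3 is $f'+h+(\zeta-H-\xi')\hat h$, where $\xi'$ is standard normal. Under $\mu_{\mathbf t}'$, the event $\{|\zeta-H|>x\}$ has mass at most $\varphi(x)/H$. Also $\int_{\mathcal S}H^{-1}dW\le\kappa v$ by (4.11)–(4.13). By (4.18), the event has probability at most $\kappa(\varphi(x)+\varepsilon_b)$ in steps 1–3. This completes (a).

For (b), take $D$ to be the ball of radius $u^{-2/\alpha}$ around $t_*$. Then (4.19) gives $z\le u/\sigma+O(\log u)$, so $\delta_b=O(u^{-1}\log u)$.

For (c), Proposition 14 of [14] gives $v(b)\sim c_1w^{c_2}e^{-(w-c_3)^2/2}$, with constants $c_i$ depending on the field and
$$
w=\sigma^{-1}\big(\log b+\tfrac d2\log\log b\big)+O(1).
$$
Thus $z(x)=\sigma^{-1}(x+\frac d2\log x)+O(1)$. It follows that $\lambda=\sigma^{-1}+O(1/u)$ and $\delta_b=O(1/u)$. ∎

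*Proposition 6.* By (4.8), an accepted sample has law $P_b^*$, and the acceptance probability is $v/W(\mathcal S)$. Now use (4.11) and, for a fixed field, $n_b=O(u)$. ∎

*Equation (2.1).* Take $x=b^{-1/3}$. By (4.1) and (4.3), $P(|F-u|<x)=O(ux)\,v=o(v)$. On $\{|F-u|\ge x\}$, Chernoff's bound shows that $\Pi(T)$ and its conditional mean $\mathcal I$ lie on different sides of $b$ with probability at most $\exp(-c'b^{1/3})$, for some $c'>0$. This is $o(v)$ because $|\log v|=O(u^2)$. ∎

## 5. Proof of Theorem 3

We keep the notation of Section 4. By (4.19) and $H\le n\sigma$,
$$
\nu(D)^ne^{n^2\|k_D\|^2/2}\le m_n\le\nu(T)^ne^{n^2\sigma^2/2}.
$$
Hence $\log m_n\sim\sigma^2n^2/2$, and $H/n\to\sigma$ in probability under $\tilde\pi_n$. Convexity of $\log m_n$ gives $\log b_n\sim\sigma^2n$. In particular $n(b)\sim u/\sigma^2$.

*Part 1.* Let $\mathbf t\sim\tilde\pi_n$ and $\omega\sim P$ be independent, and put $X=\omega+h$. By (4.7), $X$ has law $\mathcal I^nP/m_n$, and given $X$ the sites are i.i.d. with law $\rho_X$. Therefore
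$$
E\|g(X)-h/n\|^2\le\sigma^2/n .
$$
For fixed $\mathbf t$, apply Lemma 8(c) to $F(\omega+h)-\langle h,\omega\rangle/n$. This gives
$$
F(X)=\Lambda+\sigma\xi+o_P(1),\qquad\Lambda=E[F(X)\mid\mathbf t],\tag{5.1}
$$
where $\xi=\langle\hat h,\omega\rangle$ is independent of $\mathbf t$. If $h=0$, we let $\hat h$ be any fixed unit vector.

We have $Ee^{F(X)}=b_n$ and $Ee^{-F(X)}=1/b_{n-1}$. Marking an independent copy by primes, we get
$$
E\cosh\big(F(X)-F(X')\big)=b_n/b_{n-1}.
$$
Suppose that $\Lambda-\Lambda'$ converges in law along a subsequence to a variable $L$ with values in $[-\infty,\infty]$. By (5.1) and Fatou's lemma, $\liminf b_n/b_{n-1}\ge e^{\sigma^2}E\cosh L$ along that subsequence. Consequently, for every field,
$$
\liminf_{n\to\infty}b_n/b_{n-1}\ge e^{\sigma^2}.\tag{5.2}
$$

Now assume that $b_n/b_{n-1}\to e^{\sigma^2}$ along the levels considered. Then every limit $L$ vanishes. So $\Lambda=\Lambda_n+o_P(1)$, where $\Lambda_n$ is a median of $\Lambda$. The formulas for $Ee^{\pm F(X)}$ and (5.1) give
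$$
\log b_{n-1}-O(1)\le\Lambda_n\le\log b_n+O(1).
$$
Thus the deterministic quantity $\xi_*=(u-\Lambda_n)/\sigma$ is bounded, and
$$
F(X)-u=\sigma(\xi-\xi_*)+o_P(1).
$$
Fix $\epsilon>0$. By Fubini's theorem, with probability tending to one over $(\mathbf t,y)$, the convex function $\xi\mapsto F(X)-u$ is negative somewhere in $(\xi_*-2\epsilon,\xi_*-\epsilon)$ and positive somewhere in $(\xi_*+\epsilon,\xi_*+2\epsilon)$. Hence $\xi_+-\xi_*\to0$ in probability. By (4.15),
$$
n\sigma\,\psi(\xi_+)-\varphi(\xi_*)\to0\quad\text{in probability}.\tag{5.3}
$$

*Part 2.* By (4.7), $vP_b^*=\int_{T^n}\mu_{\mathbf t}\,dW$. The total weight $W_n=m_nb^{-n}$ satisfies
$$
\log W_n\sim\log v\sim-u^2/(2\sigma^2).
$$
Let $G=\{\mathbf t\in T^n:H\ge n\sigma/2\}$. Then
$$
W(T^n\setminus G)\le b^{-n}\nu(T)^ne^{n^2\sigma^2/8}=o(v),
$$
and
$$
\int_G\Delta\,dW\le\frac2{n\sigma}\,\mathbf E[\|M_n\|;F>u]\le\frac{2v}{\sqrt n}.
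$$
Almost every $\mathbf t\in G$ satisfies $\nu(h>0)>0$. Indeed, $\sum_i\langle k_{t_i},h\rangle=H^2>0$, and almost every $k_{t_i}$ lies in the support of the image of $\nu$ in $\mathcal H$. Lemma 7 therefore gives
$$
\Big\|vP_b^*-\int_G\mu_{\mathbf t}'\,dW\Big\|_{TV}=o(v).
$$
On $G$ we have $n\sigma\psi\le2$. Put $\tilde V=W_n\varphi(\xi_*)/(n\sigma)$. By (5.3) and bounded convergence,
$$
\Big\|\int_G\mu_{\mathbf t}'\,dW-\tilde V\tilde Q_b\Big\|_{TV}=o(\tilde V).
$$
Comparing masses gives $v\sim\tilde V$, and the first assertion follows.

*Part 3.* The numbers $d_n=\log(b_n/b_{n-1})$ have Cesàro limit $\sigma^2$. By (5.2),
$$
\sum_{j\le n}|d_j-\sigma^2|=o(n).
$$
So $d_n\to\sigma^2$ outside a set of indices of density zero. The intervals $(\log b_{j-1},\log b_j]$ with exceptional $j\le n$ have total length $o(n)$. Since $\log b_n\sim\sigma^2n$, the second assertion follows. ∎

## 6. Proof of Theorem 5

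*Construction.* The field consists of independent finite blocks $T_1,T_2,\dots$. Put $\beta_j=2^{-j-1}$ and $\alpha_j=(1-2\beta_j^2)^{1/2}$. On $T_j$ let
$$
f(t)=\alpha_jZ_j+\beta_j\langle x_t,G_j\rangle ,
$$
where $(Z_j,G_j)$ is standard Gaussian in $\mathbb R\times\mathbb R^{D_j}$ and the $x_t$ are unit vectors. The measure $\nu$ is uniform on $T_j$, with total mass $w_j$.

For a large integer $u_j$, take $|T_j|=\lceil e^{20u_j}\rceil$ and $D_j=A_0u_j^2$, where $A_0$ is a large absolute integer. Choose the $x_t$ so that they affinely span $\mathbb R^{D_j}$ and
$$
\tfrac12\sum_t\gamma_t^2\le\Big|\sum_t\gamma_tx_t\Big|^2\le\tfrac32\sum_t\gamma_t^2\tag{6.1}
$$
whenever at most $3u_j$ of the coefficients are nonzero.

Independent uniform vectors in $\{\pm D_j^{-1/2}\}^{D_j}$ have both properties with probability tending to one. For (6.1), this is the restricted isometry theorem of [2]. It requires the dimension to be a sufficiently large multiple of the number of nonzero coefficients times $\log|T_j|$. For spanning, note that each new vector leaves a given proper affine subspace with probability at least $1/2$. The spanning property makes $Z_j$ and $G_j$ functions of the path.

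Start with $w_1=1$. Given $w_j$, choose $u_j$ as described next, and set $w_{j+1}=\min(w_j/2,e^{-u_j^2})$. Then $E\mathcal I\le4$. Let $\mathcal I_{<j}$, $\mathcal I_j$ and $\mathcal I_{>j}$ be the contributions of the earlier blocks, block $j$ and the later blocks. At the level $b=e^{u_j}$, Jensen's inequality gives
$$
v(b)\ge1-\Phi\big((u_j-\log w_j)/\alpha_j\big).
$$
The first inequality in (4.2), Markov's inequality and a union bound give
$$
\begin{aligned}
P(\mathcal I_{<j}>b/3)&\le\exp\{-(u_j-3)^2/(2-8\beta_j^2)\},\\
P(\mathcal I_j>b/3,\ Z_j\le u_j/2)&\le\exp\{-8(u_j/2-2)^2\},\\
P(\mathcal I_{>j}>b/3)&\le12e^{-u_j^2},\\
P\big(\max\nolimits_{T_j}f>10u_j\big)&\le|T_j|e^{-50u_j^2}.
\end{aligned}\tag{6.2}
$$
We have $\alpha_j^2>1-4\beta_j^2$ and $\alpha_j^2\ge7/8$. We can therefore choose $u_j\ge j$ so large that each bound in (6.2) is at most $v(b)/j$, and also
$$
K(e^{u_j})\le\beta_j^2u_j/j.\tag{6.3}
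$$
All limits below are along $b=e^{u_j}$.

*The conditional law.* The first three bounds in (6.2) give $P_b^*(Z_j>u_j/2)\to1$. By the fourth, with $P_b^*$-probability tending to one, every point of $T_j$ has $\rho_\omega$-mass at most $e^{-10u_j}$. So under $\mathbf P(\,\cdot\mid\mathcal I>b)$, with probability tending to one, no point of $T_j$ occurs twice among $\tau_1,\dots,\tau_{3u_j}$.

The conditional law of $(\tau_1,\dots,\tau_N)$ is $\mathbb 1_{\mathcal S}\,pW/v$. By (4.18), it is within $o(1)$ of $\pi_b$. Together with Corollary 2(a), this shows that, with $\pi_b$-probability tending to one, $n\le3u_j$ and the sites in $T_j$ are distinct. By (6.1), the $G_j$-component $\eta_j$ of $h$ then satisfies $|\eta_j|^2\le u_j$.

The vector $\eta_j$ is independent of the coordinates $G_j'$ of the copy $f'$. Hence
$$
|G_j'+\eta_j|^2=D_j+O_P(u_j).
$$
Recall that $\sqrt{D_j}=\sqrt{A_0}\,u_j$. By Corollary 2(a), $|G_j|-\sqrt{D_j}$ is tight under $Q_b$, and by Theorem 1 it is tight under $P_b^*$. Therefore the events
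$$
\mathcal E_j=\big\{Z_j>u_j/2,\ \ |G_j|\le\sqrt{D_j}+\sqrt j\big\}
$$
satisfy $P_b^*(\mathcal E_j)\to1$.

*A $K(b)$-site model.* Let $\gamma_t$ be the total coefficient given to $t\in T_j$, and now put $\eta_j=\beta_j\sum_t\gamma_tx_t$. Then
$$
Z_j=\alpha_j\sum_t\gamma_t+O_P(1),\qquad|G_j|=|G_j'+\eta_j|+O_P(1).
$$
Outside an event of vanishing probability, $Z_j>u_j/2$ forces $\sum_t\gamma_t\ge u_j/3$. By (6.1), (6.3) and the Cauchy–Schwarz inequality, this gives $|\eta_j|^2\ge ju_j/18$.

Let $G_j''$ be the projection of $G_j'$ on the span of the chosen vectors $x_t$. The sites are independent of $f'$, so $E|G_j''|^2\le K(b)\le u_j$. When $|\eta_j|^2\ge ju_j/18$, we thus have
$$
|G_j'+\eta_j|^2\ge|G_j'|^2+\tfrac12|\eta_j|^2-2|G_j''|^2\ge D_j+ju_j/36-O_P(u_j).
$$
Since $u_j\ge j$, it follows that $|G_j|-\sqrt{D_j}$ exceeds a constant multiple of $j$ on $\{Z_j>u_j/2\}$, except on an event of vanishing probability. Hence $R_b(\mathcal E_j)\to0$. ∎

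## Appendix: The lemmas

The first lemma lists the classical facts that we use. A general reference is [3].

**Lemma 8.** *Let $P$ be the standard Gaussian measure on $\mathbb R^{\mathbb N}$, and let $\Xi$ be measurable.*

(a) *(Cameron–Martin) For $h\in\mathcal H$ and $\Xi\ge0$,*
$$
E\big[\Xi(\omega)e^{\langle h,\omega\rangle}\big]=e^{\|h\|^2/2}\,E\,\Xi(\omega+h).
$$

(b) *(Ehrhard [6], Kwapień [11]) If $\Xi$ is convex and almost surely finite, then $x\mapsto\Phi^{-1}(P(\Xi\le x))$ is concave. If $\Xi$ is also integrable, then $P(\Xi\le E\Xi)\ge1/2$.*

(c) *(Gaussian isoperimetry [4, 19], in coarea form) If $\Xi$ is Lipschitz along $\mathcal H$, then*
$$
E\|\nabla\Xi\|\ge\int_{\mathbb R}\varphi\big(\Phi^{-1}(P(\Xi\le x))\big)\,dx .
$$
*In particular, $E|\Xi-E\Xi|\le\sqrt{2\pi}\,E\|\nabla\Xi\|$.*

(d) *(Nelson [16]) If $\Xi=\sum_j\Xi_j$ is the Wiener chaos expansion of $\Xi\in L^2$, then $\|\Xi\|_4^2\le\sum_j3^j\|\Xi_j\|_2^2$.*

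**Lemma 9.** *For every centered Gaussian field satisfying (C), possibly trivial, and every finite measure,*
$$
P(\mathcal I\le E\mathcal I)\ge\tfrac12,\qquad P(\mathcal I\ge E\mathcal I)\ge c .
$$

*Proof.* The first bound is Lemma 8(b). For the second, we may assume that $E\mathcal I=1$ and that $Y=\mathcal I-1$ is not almost surely zero. Let $\bar\nu$ be the probability measure $e^{C(t,t)/2}\nu(dt)$. The $j$th chaos component of $\mathcal I$ has squared norm $c_j/j!$, where
$$
c_j=\iint C(s,t)^j\,\bar\nu(ds)\bar\nu(dt)\ge0 .
$$
For $j\ge2$ we have $c_j\le\sigma^{2j-4}c_2$. By Lemma 8(d),
$$
\|Y\|_4^2\le\sum_{j\ge1}3^jc_j/j!\le\kappa(c_1+c_2/2)\le\kappa\|Y\|_2^2 .
$$
Hölder's inequality then gives $\|Y\|_2\le\kappa\|Y\|_1$. Since $EY=0$,
$$
\|Y\|_1=2EY_+\le2\|Y\|_2\,P(Y>0)^{1/2}.
$$
Thus $P(Y>0)\ge c$. ∎

**Lemma 10.** *Let $M_n$ be a random walk in $\mathcal H$ with i.i.d. centered steps of norm at most $2\sigma$ and second moment $s^2$. For real $n_0\ge1$, let*
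$$
R=\sup_n\,n_0^{1/4}(n\vee n_0)^{-3/4}\|M_n\|.
$$
*Then $ER^2\le\kappa s^2$ and $ER^4\le\kappa$.*

*Proof.* Expanding the norms gives $E\|M_n\|^2=ns^2$ and $E\|M_n\|^4\le3n^2(2\sigma)^4$. For $l=2,4$,
$$
R^l\le\sum_{j\ge0}\big(n_0^{1/2}2^{3j/4}\big)^{-l}\max_{n\le2^{j+1}n_0}\|M_n\|^l .
$$
By Doob's inequality, the $j$th term has expectation at most $\kappa s^22^{-j/2}$ when $l=2$, and at most $\kappa2^{-j}$ when $l=4$. Summing over $j$ completes the proof. ∎
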